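# The Optimal Rate of Nonconvex Optimization from Noisy Function Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the search for an $\varepsilon$-stationary point of a nonconvex function on $\mathbb R^d$ that can only be evaluated with fresh noise. We determine the complexity of this problem for every order of smoothness $p\ge2$. Our algorithm tracks the gradient by a higher-order form of the extrapolation-smoothing scheme from stochastic composition optimization, and it uses $O(d^2\varepsilon^{-3p/(p-1)})$ function values. We also prove that every randomized algorithm needs this many values once the dimension exceeds a multiple of $\log^2(1/\varepsilon)$. The leading terms of the two bounds agree in the dimension, accuracy, noise level, initial gap and smoothness constant, up to a factor depending only on $p$. We apply the results to learning with decision-dependent data.

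## 1 Introduction

Finite-difference stochastic approximation is the standard way to optimize a system that can be measured but not differentiated. For strongly convex objectives, its optimal rate in the number of measurements has been known since 1990. For nonconvex objectives the optimal rate has, to our knowledge, remained open, even when the only assumption is a Lipschitz gradient.

This paper studies the *noisy zeroth-order stationarity problem*
$$\text{find }x\in\mathbb R^d\text{ with }\|\nabla f(x)\|\le\varepsilon,\quad\text{given observations }f(x_t)+\xi_t .\tag{1}$$
The algorithm chooses the points $x_t$ adaptively, and the noise $\xi_t$ is centered with variance at most $\sigma^2$. Each query receives new noise, so subtracting two observations does not cancel it. The function $f$ has Hölder smoothness $p\ge2$. Here $p=2$ means a Lipschitz gradient and $p=3$ means a Lipschitz Hessian.

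We seek a method that exploits all the smoothness available, together with a proof that no method does better.

### 1.1 Motivating Examples

The first example is *performative prediction* (Perdomo et al., 2020). A decision $x$, such as a price vector or a scoring rule, changes the distribution $\mathcal D(x)$ of the data. The risk is
$$f(x)=\mathbb E_{\zeta\sim\mathcal D(x)}[\phi(x,\zeta)].\tag{2}$$
Deploying $x$ yields an unbiased sample of $f(x)$. It does not yield an unbiased gradient, because the map $\mathcal D$ is unknown.

The second example is *black-box policy search*. An episode on a physical system gives a noisy value of the controller that was run, and its disturbances cannot be replayed for another controller. In both examples $f$ is an expectation, which is often very smooth and rarely convex.

### 1.2 Related Works and Contributions

The observation model goes back to Kiefer and Wolfowitz (1952). Fabian (1967) introduced higher-order differences, and Polyak and Tsybakov (1990) found the optimal rate under strong convexity. Shamir (2013) showed that the number of queries in the smooth strongly convex case must grow as $d^2$.

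For nonconvex $f$, Nesterov and Spokoiny (2017) use $O(d\varepsilon^{-2})$ exact values. Ghadimi and Lan (2013) use $O(d\varepsilon^{-4})$ values when two queries can share a sample. For problem (1), Akhavan et al. (2024) obtain $O(d^2\varepsilon^{-(4p-2)/(p-1)})$, and Liu et al. (2026) obtain $O(d^2\varepsilon^{-9/2})$ for $p=3$. The lower bounds of Carmon et al. (2020) and Arjevani et al. (2023) concern derivative oracles. They contain no factor of $d$ and require dimension polynomial in $1/\varepsilon$.

Our algorithm rests on the *extrapolation-smoothing scheme* of Wang, Liu and Fang (2016), which originates in Wang, Fang and Liu (2017). The scheme samples a map beyond the new iterate, so that a running average does not lag behind its moving target. For first-order optimization it reappeared as implicit gradient transport (Arnold et al., 2019; Cutkosky and Mehta, 2020; Jang and Lee, 2026). The use of several extrapolated points for highly smooth objectives is due to He (2024), also with a gradient oracle.

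This paper makes three contributions.

1. We solve (1) with $O(d^2\varepsilon^{-3p/(p-1)})$ queries for every real $p\ge2$. For all $p>3$ this improves the best bound known to us.
2. We prove a matching lower bound for all randomized algorithms under Gaussian noise. It also shows that the earlier bounds for $p=2$ and $p=3$ are optimal.
3. Our hard instance needs only polylogarithmic dimension. Hence no polynomial increase in the dependence on $d$ can buy a better exponent of $\varepsilon$.

The table lists the exponent $e$ in the query count $d^2\varepsilon^{-e}$.

| Smoothness $p$ | 2 | 3 | 4 | 6 | $\to\infty$ |
|---|---|---|---|---|---|
| Earlier upper bound | 6 | 9/2 | 9/2 | 22/5 | 4 |
| Our upper and lower bound | 6 | 9/2 | 4 | 18/5 | 3 |

**Paper Organization.** The oracle and the algorithm appear in Section 2, the two bounds in Section 3, and their consequences for (2) in Section 4. The theorems are proved in the Supplemental Materials.

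**Notations and Definitions.** We write $\|\cdot\|$ for the Euclidean norm and for the induced norm of a multilinear form. We set $\ell=\lceil p\rceil-1$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $p$ and may change between occurrences.

## 2 Algorithm

Access to $f$ is through a **Value Oracle** (**VO**):

- On input $x\in\mathbb R^d$, the **VO** returns the number $\hat f(x)=f(x)+\xi$.

Fix the nodes $t_i=i/\ell$ for $i=1,\dots,\ell$. Define weights $\lambda_i$, and $\omega_i(\beta)$ for $\beta\in(0,1]$, by the Vandermonde systems
$$\sum_i\lambda_i=\sum_i\omega_i(\beta)=1,\qquad \sum_i\lambda_it_i^j=0,\qquad\sum_i\omega_i(\beta)t_i^j=\beta^{j-1}\qquad(1\le j\le\ell-1).\tag{3}$$
All these weights are bounded by $C$, uniformly in $\beta$.

To estimate $\nabla f(z)$ with radius $\delta$, draw a fresh, uniformly random orthonormal basis $u_1,\dots,u_d$ and form
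$$\hat g(z)=\sum_{j=1}^d u_j\sum_{i=1}^{\ell}\lambda_i\,\frac{\hat f(z+t_i\delta u_j)-\hat f(z-t_i\delta u_j)}{2t_i\delta}.\tag{4}$$
One call costs $2\ell d$ queries. It combines Fabian's differences with orthogonal random directions (Choromanski et al., 2018).

> **Algorithm 1.** Extrapolated Kiefer–Wolfowitz Method
>
> **Require:** stepsize $\alpha$, smoothing weight $\beta\in(0,1]$, radius $\delta$, horizon $T$.
>
> 1. Set $x_0=0$, and let $y_0$ be the average of $\lceil1/\beta\rceil$ calls of $\hat g(x_0)$.
> 2. For $k=0,\dots,T-1$, take the step
> $$x_{k+1}=x_k-\alpha y_k,\qquad \beta_k=\min\{1,\max\{\beta,\alpha\|y_k\|/\delta\}\},$$
> and then extrapolate and smooth:
> $$z_{k+1}=\Big(1-\frac1{\beta_k}\Big)x_k+\frac1{\beta_k}x_{k+1},$$
> $$y_{k+1}=(1-\beta_k)y_k+\beta_k\sum_{i=1}^\ell\omega_i(\beta_k)\,\hat g\big(x_k+t_i(z_{k+1}-x_k)\big).$$
> 3. Return $\hat x$ drawn uniformly from $x_0,\dots,x_{T-1}$.

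To understand the weights, let $\varphi(t)=\nabla f(x_k+t(z_{k+1}-x_k))$. Smoothing would carry $\nabla f(x_k)$ exactly to $\nabla f(x_{k+1})$ if the new sample were
$$\Lambda\varphi:=\varphi(0)+\frac{\varphi(\beta_k)-\varphi(0)}{\beta_k}.\tag{5}$$
Estimating this quotient directly would multiply the noise by $1/\beta_k$. By (3), the bounded combination $\sum_i\omega_i\varphi(t_i)$ equals $\Lambda\varphi$ whenever $\varphi$ is a polynomial of degree below $\ell$. For $p\le3$ all the weight falls on $z_{k+1}$, which recovers the update of Wang, Liu and Fang. The choice of $\beta_k$ keeps any extrapolation within distance $\delta$.

## 3 Main Results

We work under three assumptions.

**Assumption 1.** Conditionally on all earlier observations and all random choices made so far, the noise of a query has mean zero and variance at most $\sigma^2$.

**Assumption 2.** The gradient of $f$ is $L$-Lipschitz, and $f(0)-\inf f\le\Delta$.

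**Assumption 3.** For all $x,x'$, we have $\|D^\ell f(x)-D^\ell f(x')\|\le L_p\|x-x'\|^{p-\ell}$.

Both bounds are expressed through
$$h=\max\Big\{\Big(\frac{\varepsilon}{L_p}\Big)^{1/(p-1)},\frac\varepsilon L\Big\},\qquad Q=\frac{\Delta}{\varepsilon h}\Big(d+\frac{d^2\sigma^2}{\varepsilon^2h^2}\Big).$$
The second factor of $Q$ is the cost of one gradient estimate with accuracy $\varepsilon$. Ordinary stochastic approximation travels a distance of order $\varepsilon/L$ for this cost. Extrapolation increases the distance to $h$, and therefore increases the decrease in $f$ to $\varepsilon h$.

**Theorem 1 (Upper Bound).** *Suppose that Assumptions 1–3 hold and $\varepsilon h\le\Delta$. With the parameters in (12), Algorithm 1 achieves $\mathbb E\|\nabla f(\hat x)\|^2\le\varepsilon^2$ using at most*
$$C\Big(Q+\frac{dL\Delta}{\varepsilon^2}\Big)$$
*queries.*

The second theorem says that every decrease of $\varepsilon h$ can be made to cost a full gradient estimate.

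**Theorem 2 (Lower Bound).** *Suppose that $\varepsilon h\le c\Delta$ and $d\ge C\log^2Q$, and let the noise be i.i.d. $\mathcal N(0,\sigma^2)$ with $\sigma\ge0$. For every randomized algorithm that makes at most $cQ$ queries, there is a $C^\infty$ function $f$ satisfying Assumptions 2 and 3 on which the output obeys*
$$\mathbb P\big(\|\nabla f(\hat x)\|\ge2\varepsilon\big)\ge2/3 .$$
*This function is also $C\sqrt{L\Delta}$-Lipschitz.*

The theorems match whenever $d\sigma^2\ge L\varepsilon h^3$. If $\sigma>0$, this holds for all small $\varepsilon$. Taking $L_2=L$ when $p=2$, the complexity for small $\varepsilon$ and $d\ge C\log^2Q$ is therefore
$$\Theta\Big(d^2\sigma^2\Delta\,L_p^{3/(p-1)}\,\varepsilon^{-3p/(p-1)}\Big).$$
Equivalently, fix $p,L,L_p,\Delta$ and $\sigma>0$, and let the constants depend on them. With a budget of $K$ queries,
$$\inf_{\text{algorithms}}\ \sup_{f,\ \text{noise}}\ \mathbb E\|\nabla f(\hat x)\|^2\ \asymp\ \Big(\frac{d^2}{K}\Big)^{\frac{2(p-1)}{3p}}\qquad\text{for }Cd^2\le K\le e^{c\sqrt d}.$$

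**Remarks.**

- For $p=2$ the bounds match at every noise level, including $\sigma=0$. The complexity is $\Theta(dL\Delta\varepsilon^{-2}+d^2\sigma^2L^3\Delta\varepsilon^{-6})$.
- For $p=3$ the rate is $(d^2/K)^{4/9}$. Wang, Liu and Fang obtained the same exponent for composition problems. For problem (1) it cannot be improved.
- The hard instance uses two kinds of hidden directions. *Leaf keys* emit only a weak linear signal and are expensive to learn. *Internal keys* record progress and stay invisible until the preceding leaf key is found. Recording progress in a binary counter keeps the dimension small.

## 4 Application to Decision-Dependent Learning

In problem (2), the learner knows the loss $\phi$ and sees the whole sample $\zeta$. This is more information than a function value, but it does not help in the worst case.

**Corollary 3.** *Consider the problems (2) in which $f$ satisfies Assumptions 2 and 3 and $\operatorname{Var}_{\zeta\sim\mathcal D(x)}\phi(x,\zeta)\le\sigma^2$ for all $x$. Theorems 1 and 2 hold for this class, with samples in place of queries.*

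*Proof.* The observed loss is a **VO** satisfying Assumption 1. For the lower bound, take $\phi(x,\zeta)=\zeta$ and $\mathcal D(x)=\mathcal N(f(x),\sigma^2)$. ∎

For a nonsmooth risk, one asks for a $(\gamma,\varepsilon)$-*Goldstein point*. This is a point for which some convex combination of generalized gradients within distance $\gamma$ has norm at most $\varepsilon$. Liu et al. (2026) find one with $O(d^2\gamma^{-3}\varepsilon^{-3})$ samples. This order is necessary.

**Corollary 4.** *Let $Q$ be evaluated at $h=2\gamma$. Suppose that $\varepsilon\gamma\le c\Delta$, $d\ge C\log^2Q$ and $M^2\ge C\varepsilon\Delta/\gamma$. An algorithm that finds a $(\gamma,\varepsilon)$-Goldstein point with probability above $1/3$, for every $M$-Lipschitz risk with initial gap at most $\Delta$, needs at least $c\,d^2\sigma^2\Delta/(\gamma\varepsilon)^3$ samples.*

*Proof.* Apply Theorem 2 with $p=2$ and $L=L_2=\varepsilon/(2\gamma)$. Every gradient within distance $\gamma$ of $\hat x$ lies within $\varepsilon/2$ of $\nabla f(\hat x)$. If $\|\nabla f(\hat x)\|\ge2\varepsilon$, all their convex combinations have norm at least $3\varepsilon/2$. ∎

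## 5 Conclusion

Extrapolation-smoothing gives a minimax-optimal method for nonconvex optimization from noisy values, at every order of smoothness $p\ge2$. Two regimes are not settled here. One is dimension below a multiple of $\log^2Q$, which includes fixed $d$ with $\varepsilon\to0$. The other is the nearly noiseless regime $d\sigma^2<L\varepsilon h^3$ for $p>2$. It would also be useful to attain the rate without knowing $p$ and $L_p$.

## Supplemental Materials

### Lemmas for the upper bound

By Assumption 3 and Taylor's theorem, for any $z,v$ there is a vector polynomial $\pi$ of degree at most $\ell-1$ such that
$$\|\nabla f(z+tv)-\pi(t)\|\le L_p\|tv\|^{p-1}\quad\text{for all }t\in\mathbb R.\tag{6}$$

**Lemma 5.** *Conditionally on the history before a call of (4),*
$$\|\mathbb E\hat g(z)-\nabla f(z)\|\le CL_p\delta^{p-1},\qquad \mathbb E\|\hat g(z)-\nabla f(z)\|^2\le C\big(L_p^2\delta^{2p-2}+d\sigma^2/\delta^2\big).$$
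*The conditional mean depends on the history only through $z$.*

*Proof.* Define the odd function
$$r(u)=\sum_i\lambda_i\frac{f(z+t_i\delta u)-f(z-t_i\delta u)}{2t_i\delta}-\langle\nabla f(z),u\rangle .$$
Its gradient is
$$\nabla r(u)=\tfrac12\sum_i\lambda_i\big[\nabla f(z+t_i\delta u)+\nabla f(z-t_i\delta u)\big]-\nabla f(z).$$
By (3) and (6), $\|\nabla r\|\le B:=CL_p\delta^{p-1}$ on the unit ball. Since the $u_j$ form an orthonormal basis,
$$\hat g(z)-\nabla f(z)=\sum_j\big(r(u_j)+n_j\big)u_j .$$
Given the basis, each noise term $n_j$ is centered and has variance at most $C\sigma^2/\delta^2$.

Let $u$ be uniform on the unit sphere. The mean of the last display is $d\,\mathbb E[r(u)u]$. By the divergence theorem, this is the average of $\nabla r$ over the unit ball, so its norm is at most $B$.

The second moment is at most $d\,\mathbb E r(u)^2+Cd\sigma^2/\delta^2$. As in Akhavan et al. (2024), we use the Poincaré inequality on the sphere, which states that $\operatorname{Var}r(u)\le\mathbb E\|\nabla r(u)\|^2/(d-1)$ for $d\ge2$. Since $r$ is odd, it gives $d\,\mathbb Er(u)^2\le2B^2$. For $d=1$, use $|r(\pm1)|\le B$. ∎

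**Lemma 6.** *Let $e_k=y_k-\nabla f(x_k)$, and let $\mathbb E_k$ condition on the history before iteration $k$. Then*
$$e_{k+1}=(1-\beta_k)e_k+\beta_k(B_k+Z_k),$$
*where $B_k$ is determined by that history and $\mathbb E_kZ_k=0$. For a constant $C_1\ge1$ depending only on $p$,*
$$\|B_k\|\le C_1L_p\delta^{p-1},\qquad\mathbb E_k\|Z_k\|^2\le C_1^2\big(L_p^2\delta^{2p-2}+d\sigma^2/\delta^2\big).$$
*The bias and variance of a single call of (4) satisfy the same bounds.*

*Proof.* By (5), $\nabla f(x_{k+1})=(1-\beta_k)\nabla f(x_k)+\beta_k\Lambda\varphi$. The recursion therefore holds with
$$B_k+Z_k=\sum_i\omega_i(\beta_k)\,\hat g\big(x_k+t_i(z_{k+1}-x_k)\big)-\Lambda\varphi .$$
The weights are bounded. By Lemma 5 and Minkowski's inequality, it suffices to show that $\|\sum_i\omega_i\varphi(t_i)-\Lambda\varphi\|\le CL_p\delta^{p-1}$.

If $\beta_k=1$, then $\omega=(0,\dots,0,1)$ and this difference is zero.

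Otherwise $\|z_{k+1}-x_k\|\le\delta$. By (6), $\varphi=\pi+r$ with $\|r(t)\|\le L_p(t\delta)^{p-1}$ for $t\in[0,1]$. The polynomial part cancels by (3). Since $r(0)=0$, the remainder contributes at most
$$\Big(\sum_i|\omega_i|+\beta_k^{p-2}\Big)L_p\delta^{p-1}\le CL_p\delta^{p-1}.\qquad∎$$

### Lemmas for the lower bound

Revealing random directions one at a time is the technique of Carmon et al. (2020). The use of nested scales is in the spirit of Whitney (1935), and the factor $d^2$ has the same origin as in Shamir (2013).

**The hard instance.** Let $\rho(v)=\sqrt{1+\|v\|^2}$. This function is convex and $1$-Lipschitz. Its derivatives of each order $k\ge1$ are bounded independently of the dimension. Fix a nondecreasing $C^\infty$ function $S$ with $S=0$ on $(-\infty,0]$ and $S=1$ on $[1,\infty)$, and put $R(t)=\int_0^tS$.

Take a complete binary tree of height $J\ge1$, with $N=2^J$ leaves. Number its nodes $1,\dots,2N-1$ in the order left subtree, root, right subtree. The leaves receive the odd numbers. Write
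$$x=(v_0,v_1,\dots,v_J)\in\mathbb R^m\times(\mathbb R^q)^J .$$
Each node $\nu$ has a *key* $w_\nu$. It is a vector in $\mathbb R^m$ for a leaf and a unit vector in $\mathbb R^q$ otherwise. The keys are *regular* if all leaf keys have norm in $[1/2,2]$. A point $x$ *hits* a node $\nu$ of height $j$ if
$$\langle w_\nu,v_j\rangle>\rho(v_j)/8 .$$

Set $r_j=20(3/2)^j$, $A_0=16$ and $A_j=2A_{j-1}+4r_j$. Summing a geometric series gives $A_j\le256\cdot2^j$.

To a node of height $j$ we attach a *gain* $G_\nu$ and a *flag* $I_\nu\in[0,1]$, both functions of $(v_0,\dots,v_j)$. For a leaf with key $w$, define
$$H_w(v_0)=\rho(v_0)-4\langle w,\nabla\rho(v_0)\rangle,\qquad G_\nu=8+4\langle w,\nabla\rho(v_0)\rangle,\qquad I_\nu=S(2-4H_w).$$

For an internal node of height $j$, write $v=v_j$, $r=r_j$ and $\bar v=rw_\nu$. Define the following functions of $v$:
$$a=S\Big(4-\frac{16\|v-\bar v\|^2}{r^2}\Big),\qquad b=S\Big(2-\frac{16\|v-\bar v\|^2}{r^2}\Big),\qquad\chi=S(13-\rho(v)),$$
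$$\psi=6+3\rho(\bar v)-3\rho(v-\bar v)-\rho(v),\qquad P=R(\psi).$$
With the subscripts $-$ and $+$ denoting the left and right child, set
$$G_\nu=(1-a)G_-+aA_{j-1}+bG_++P(1-\chi)+P\chi I_-,\qquad I_\nu=bI_+ .\tag{7}$$
Finally, put $F_\nu=\sum_{i\le j}\rho(v_i)-G_\nu$ and $F=F_{\rm root}$.

Informally, finishing the left subtree opens a descent path for $v$ from $0$ to $\bar v$. Near $\bar v$, the left gain is replaced by a constant and the right subtree is switched on.

We use three elementary facts.

- **(F1)** The functions $a,b$ are nonincreasing in $\|v-\bar v\|$. They equal $1$ when this distance is at most $r/4$, and vanish when it is at least $r/2$. Also, $a=1$ near the support of $b$.
- **(F2)** If $\|v-\bar v\|\le r/2$, then $\|v\|\ge15$, so $\chi=0$ near $v$. Moreover, $\psi\ge6+3r-3(1+r/2)-(1+3r/2)=2$.
- **(F3)** The function $\psi$ is $4$-Lipschitz, $\psi(0)=5$, and $0\le P\le5+3r\le4r$.

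**Lemma 7.** *For regular keys, $F(0)-\inf F\le256N$ and $\|\nabla F\|\le C\sqrt N$. For each $k\ge2$, $\|D^kF\|$ is bounded by a constant depending only on $k$.*

*Proof.* Induction on (7) gives $0\le G_\nu\le A_j$. Since $\rho$ is minimal at $0$, the first claim follows.

In this proof, constants may depend on $k$. By polarization, it is enough to bound the $k$-th derivative $\partial^k$ along a unit vector $(u_0,\dots,u_J)$.

Fix $x$ and descend from the root. If $v_j$ lies in the support of the current node's $b$, go right and call $b$ the *gate* at height $j$. Otherwise go left, with gate $1-a$. Let $\Gamma_j$ be the product of the gates above height $j$. By (F1) and (F2), in a neighborhood of $x$,
$$G_{\rm root}=\Gamma_0G_{\rm leaf}+\sum_{j=1}^J\Gamma_j\big[A_{j-1}a+P(1-\chi)+P\chi I_-\big]_j ,\tag{8}$$
where each bracket refers to the path node of height $j$.

For $i\ge1$, the $i$-th derivatives of $a$ and $b$ at height $j$ are $O(r_j^{-i})$. All factors lie in $[0,1]$, and an $i$-th derivative of a product differentiates at most $i$ of them. Hence
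$$|\partial^i\Gamma_j|\le C\Big(\sum_{j'>j}r_{j'}^{-1}\Big)^i\le Cr_j^{-i}.$$
Each flag is a product of functions $b$ and one leaf flag, so its derivatives are bounded in the same way. By (F3), $P\chi$ and its derivatives are bounded. The derivatives of $P$ of positive order are also bounded.

We now bound the terms of (8) for $k\ge2$.

- The leaf term contributes at most $C$.
- We have $|\partial^k(\Gamma_jA_{j-1}a)|\le C2^jr_j^{-2}\le C(8/9)^j$, which is summable.
- The Leibniz rule and $P\le4r_j$ give $|\partial^k(\Gamma_jP(1-\chi))|\le C(r_j^{-1}+\|u_j\|^2)$, which is summable.
- Each term $\Gamma_jP\chi I_-$ contributes at most $C$. It vanishes near $x$ unless $\rho(v_j)\le13$ and $\|v_i\|\ge15$ for all $1\le i<j$. At most one $j$ meets these conditions.

Also, $|\partial^k\sum_j\rho(v_j)|\le C\sum_j\|u_j\|^k\le C$. This proves the last claim.

Finally, $G_{\rm root}$ is nonnegative with a $C$-Lipschitz gradient, so $\|\nabla G_{\rm root}\|^2\le2CG_{\rm root}\le CN$. The gradient of $\sum_j\rho(v_j)$ has norm at most $\sqrt{J+1}\le\sqrt N$. ∎

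**Lemma 8.** *There is an absolute constant $c_0\in(0,1/2]$ such that, for regular keys, every node $\nu$ and every $t\ge0$,*
$$\|\nabla(F_\nu-tI_\nu)\|\ge c_0\quad\text{wherever }I_\nu<1 .$$

*Proof.* Consider first a leaf. We have
$$\rho(v)\nabla H_w(v)=\big(1+4\langle w,v\rangle/\rho(v)^2\big)v-4w .$$
A stationary point must therefore have the form $v=sw/\|w\|$ with $s(1+s^2)=4\|w\|$, and there is exactly one. Since $H_w$ is coercive, this point is its minimizer. Its value is at most
$$H_w(w/\|w\|)=\sqrt2-2\sqrt2\|w\|\le0 .$$
Moreover, $\|\nabla H_w(v)\|\to1$ as $\|v\|\to\infty$, uniformly over regular $w$.

Both $H_w(v)$ and $\|\nabla H_w(v)\|$ depend only on the Gram matrix of $w$ and $v$. Compactness in $\mathbb R^2$ thus gives an absolute $c_0\in(0,1/2]$ with $\|\nabla H_w\|\ge c_0$ on $\{H_w\ge1/4\}$. This set contains $\{I_\nu<1\}$, and
$$\nabla(F_\nu-tI_\nu)=\big(1+4tS'(2-4H_w)\big)\nabla H_w .$$
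The claim follows for leaves.

Now let $\nu$ be internal, and assume the claim for its children. Writing $s=S(\psi)$, we have
$$\nabla(\rho-P)(v)=(1+s)\nabla\rho(v)+3s\nabla\rho(v-\bar v).\tag{9}$$
If $\psi\ge1$ and $\|v-\bar v\|\ge2$, this implies
$$\Big\langle\nabla(\rho-P)(v),\frac{v-\bar v}{\|v-\bar v\|}\Big\rangle\ge\frac6{\sqrt5}-2>\frac12 .\tag{10}$$

*Case 1: $\|v-\bar v\|\le r/4$.* Here $I_\nu=I_+$. The gradient in $(v_0,\dots,v_{j-1})$ equals $\nabla(F_+-tI_+)$, so the induction hypothesis applies.

*Case 2: $r/4<\|v-\bar v\|\le r/2$.* By (F2), the part of $F_\nu-tI_\nu$ that depends on $v$ is locally
$$\rho-P-a\,(A_{j-1}-G_-)-b\,(G_++tI_+).$$
Both parentheses are nonnegative. By (F1), (F2) and (10), the derivative in the direction away from $\bar v$ exceeds $1/2$.

*Case 3: $\|v-\bar v\|>r/2$ and $I_-<1$.* The gradient in the lower blocks is $\nabla(F_--t'I_-)$ with $t'=P(v)\chi(v)\ge0$. The induction hypothesis applies again.

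*Case 4: $\|v-\bar v\|>r/2$ and $I_-=1$.* The gradient in $v$ is (9). If $\psi\ge1$, use (10). If $\psi<1$, then $\|v\|>1$ by (F3), and convexity gives
$$3\langle\nabla\rho(v-\bar v),v\rangle\ge3\rho(v-\bar v)-3\rho(\bar v)>5-\rho(v).$$
We also have $\langle\nabla\rho(v),v\rangle=\|v\|^2/\rho(v)\ge\rho(v)-1$. The inner product of (9) with $v$ is therefore at least $\|v\|^2/\rho(v)\ge\|v\|/\sqrt2$. ∎

**Lemma 9.** *For each leaf $i$ there is a function*
$$F^{[i]}(x)=U(x)-\lambda(x)\langle w_i,\nabla\rho(v_0)\rangle,\qquad0\le\lambda\le4,$$
*with the following properties.*

1. *$U$ and $\lambda$ depend only on $x$ and the keys numbered below $i$.*
2. *If $i>1$ and $\lambda(x)\ne0$, then $x$ hits node $i-1$.*
3. *If $x$ hits no node numbered $i$ or higher, then $F(x)=F^{[i]}(x)$ and $I_{\rm root}(x)=0$.*

*Proof.* If a leaf flag is nonzero, then $H_w<1/2$, so $x$ hits that leaf.

For an internal node, $a\ne0$ or $b\ne0$ implies $\langle w_\nu,v\rangle\ge r/2\ge\rho(v)/4$. If $P(1-\chi)\ne0$, then $\psi>0$ and $\rho(v)>12$, and convexity gives
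$$3\langle\nabla\rho(\bar v),v\rangle\ge3\rho(\bar v)-3\rho(\bar v-v)>\rho(v)-6>\rho(v)/2 .$$
Since $\nabla\rho(\bar v)=(r/\rho(\bar v))w_\nu$, it follows that $\langle w_\nu,v\rangle>\rho(v)/6$. In each case $x$ hits $\nu$. Consequently,
$$G_\nu=G_-+P\chi I_-\quad\text{and}\quad I_\nu=0\qquad\text{if $x$ does not hit }\nu.\tag{11}$$

Define $\tilde G$ along the ancestors of $i$, starting from $\tilde G_i=G_i$. If $i$ is in the left subtree of $\nu$, put $\tilde G_\nu=\tilde G_-$. If it is in the right subtree, use (7) with $\tilde G_+$ in place of $G_+$. Set $F^{[i]}=\sum_j\rho(v_j)-\tilde G_{\rm root}$.

Property 1 holds by construction. The coefficient $\lambda$ is four times the product of the functions $b$ at the ancestors of the second kind. Node $i-1$ is one of these when $i>1$, which gives property 2.

For property 3, induct upward on the statement that $G_\nu(x)=\tilde G_\nu(x)$ and $I_\nu(x)=0$. It holds at leaf $i$. An ancestor of the first kind is numbered above $i$, so (11) applies. For an ancestor of the second kind, use (7). ∎

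From now on the keys are independent and random. Leaf keys are $\mathcal N(0,\mathrm{Id}/m)$, and internal keys are uniform on the sphere.

**Lemma 10.** *Let $m\ge q$. Suppose that an algorithm makes $K$ queries to $F^{[i]}$ with i.i.d. $\mathcal N(0,\tilde\sigma^2)$ noise, and regard its output as query $K+1$. Call a query* informative *if $\lambda\ne0$ there, and put*
$$\theta=\min\Big\{\frac1m,\frac{16}{m^2\tilde\sigma^2}\Big\}.$$
*For an integer $n\ge0$, consider the event that some query hits a node numbered above $i$, or hits $i$ after at most $n$ earlier informative queries. Its probability is at most*
$$256n\theta+2N(K+1)e^{-q/512}.$$

*Proof.* Keys numbered above $i$ are independent of the run. By the Gaussian and spherical tail bounds, a given query hits a given such node with probability at most $e^{-q/128}$.

Now condition on the algorithm's seed and the keys below $i$. Up to a known shift, observation $t$ is $\langle w_i,g_t\rangle$ plus noise. The vector $g_t$ is determined by the past, satisfies $\|g_t\|\le4$, and vanishes for uninformative queries.

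The posterior of $w_i$ is therefore $\mathcal N(\bar w_t,\Sigma_t)$ with $\Sigma_t\preceq\mathrm{Id}/m$. Its mean is a martingale started at zero, and the Gaussian update formula gives
$$\mathbb E\big[\|\bar w_t-\bar w_{t-1}\|^2\mid\text{past}\big]=\frac{\|\Sigma_{t-1}g_t\|^2}{g_t^\top\Sigma_{t-1}g_t+\tilde\sigma^2}\le\theta\,\mathbf 1\{g_t\ne0\}.$$
Here $0/0$ is read as $0$. Stop this martingale after $n$ informative queries. By Doob's inequality, its norm reaches $1/16$ with probability at most $256n\theta$.

If $\|\bar w_{t-1}\|<1/16$, then query $t$ can hit $i$ only if
$$\langle w_i-\bar w_{t-1},\nabla\rho(v_0)\rangle>1/16 .$$
The conditional probability of this event is at most $e^{-m/512}$. A union bound over queries and nodes completes the proof. ∎

### Proof of Theorem 1

If $h=\varepsilon/L$, replace $(p,L_p)$ by $(2,L)$. We may thus assume $h=(\varepsilon/L_p)^{1/(p-1)}$. Put $\eta=\varepsilon/3$ and choose
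$$\delta=\Big(\frac{\eta}{C_1L_p}\Big)^{\frac1{p-1}},\quad\beta=\frac{\eta^2}{\eta^2+C_1^2d\sigma^2/\delta^2},\quad\alpha=\min\Big\{\frac1{2L},\frac{\beta\delta}{2\eta}\Big\},\quad T=\Big\lceil\frac\Delta{\alpha\eta^2}+\frac1\beta\Big\rceil.\tag{12}$$
Lemma 6 gives $\|B_k\|\le\eta$, $\mathbb E_k\|Z_k\|^2\le\eta^2/\beta$ and $\mathbb E\|e_0\|^2\le2\eta^2$.

The definition of $\beta_k$ implies $\beta\le\beta_k\le\beta\max\{1,\|y_k\|/(2\eta)\}$. By convexity of the squared norm,
$$\mathbb E_k\|e_{k+1}\|^2\le(1-\beta_k)\|e_k\|^2+\beta_k\eta^2+\frac{\beta_k^2\eta^2}\beta\le(1-\beta)\|e_k\|^2+2\beta\eta^2+\frac\beta2\|y_k\|^2 .$$
Since $\alpha L\le1/2$, Assumption 2 gives
$$f(x_{k+1})\le f(x_k)-\frac\alpha2\|\nabla f(x_k)\|^2-\frac\alpha4\|y_k\|^2+\frac\alpha2\|e_k\|^2 .$$
Hence $\Phi_k=f(x_k)+\frac\alpha{2\beta}\|e_k\|^2$ satisfies
$$\mathbb E_k\Phi_{k+1}\le\Phi_k-\frac\alpha2\|\nabla f(x_k)\|^2+\alpha\eta^2 .$$
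Summing over $k$, we obtain
$$\mathbb E\|\nabla f(\hat x)\|^2\le\frac{2\Delta}{\alpha T}+\frac{2\eta^2}{\beta T}+2\eta^2\le6\eta^2\le\varepsilon^2 .$$

The algorithm makes $2\ell d(\ell T+\lceil1/\beta\rceil)$ queries. Since $\delta\ge h/(3C_1)$,
$$\frac1\beta\le C\Big(1+\frac{d\sigma^2}{\varepsilon^2h^2}\Big),\qquad T\le C\Big(\frac{L\Delta}{\varepsilon^2}+\frac1\beta\Big(1+\frac\Delta{\varepsilon h}\Big)\Big).$$
The stated bound follows from $\varepsilon h\le\Delta$. ∎

### Proof of Theorem 2

*Scaling.* By Lemma 7, there is $C_2\ge1$ such that, for regular keys, $\nabla F$ is $C_2$-Lipschitz and $F$ satisfies Assumption 3 with constant $C_2$. For $p>2$, the latter follows by combining the bounds on $D^\ell F$ and $D^{\ell+1}F$. Define
$$\mu=\frac{2\varepsilon}{c_0},\qquad\kappa=\frac{2C_2}{c_0},\qquad f(x)=\mu\kappa h\,F\Big(\frac x{\kappa h}\Big).$$
The gradient of $f$ has Lipschitz constant at most $\varepsilon/h\le L$. Its constant in Assumption 3 is at most $\kappa^{2-p}\varepsilon h^{1-p}\le L_p$.

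Let $N=2^J$ be the largest power of two with $256N\mu\kappa h\le\Delta$. The hypothesis $\varepsilon h\le c\Delta$ ensures that $N\ge2$. By Lemma 7, $f$ satisfies Assumption 2 and
$$\|\nabla f\|\le C\varepsilon\sqrt N\le C\sqrt{L\Delta}.$$

Take $q=\lfloor d/(2J)\rfloor$ and $m=d-Jq\ge d/2$. Querying $f$ is equivalent to querying $F$ with noise level $\tilde\sigma=\sigma/(\mu\kappa h)$. With $\theta$ as in Lemma 10, we have $N/\theta\ge cQ$ and $N\le Q$. For suitable constants in the theorem, the number of queries $K$ therefore satisfies
$$K\le\frac N{8192\,\theta},\qquad q\ge512\log\big(32N(K+1)\big).\tag{13}$$

*Each stage is usually long.* Run the algorithm on $F$, counting its output as query $K+1$. For $s=1,\dots,N$, let $\tau_s$ be the first time a query hits a node numbered at least $2s-1$, or $\infty$ if none does. Put $\tau_0=1$ and $n=\lfloor1/(4096\theta)\rfloor$. Call stage $s$ *short* if $\tau_s\le K+1$ and $\tau_s-\tau_{s-1}\le n$.

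Fix $s$ and let $i=2s-1$. Run the algorithm also on $F^{[i]}$, with the same seed and noise. By property 3 of Lemma 9, the two runs make the same queries up to and including time $\tau_s$. By property 2, no query before $\tau_{s-1}$ is informative. A short stage thus implies the event of Lemma 10, and (13) gives
$$\mathbb P(\text{stage }s\text{ is short})\le\frac1{16}+\frac1{16}=\frac18 .$$

*Finishing requires many short stages.* If $\tau_N\le K+1$ and fewer than $N/2$ stages are short, then
$$K\ge\tau_N-\tau_0>\frac N2(n+1)>\frac N{8192\,\theta},$$
which contradicts (13). The expected number of short stages is at most $N/8$. Markov's inequality therefore gives $\mathbb P(\tau_N\le K+1)\le1/4$.

*Fixing the keys.* By the chi-square tail bounds, the keys are regular with probability at least $1-2Ne^{-m/4}\ge3/4$. Hence there is a fixed regular choice of keys for which $\mathbb P(\tau_N\le K+1)\le1/3$.

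For this choice, with probability at least $2/3$ the output does not hit the last leaf. Then $I_{\rm root}=0$ at the output by Lemma 9. Lemma 8 with $t=0$ gives $\|\nabla f(\hat x)\|\ge\mu c_0=2\varepsilon$. ∎
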